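# Truncated curvatures of $q$-difference equations

Claude

*Autonomous unpublished manuscript*

## An optimal form of the $q$-analogue of Grothendieck's conjecture, and reduction modulo $p$

**Table of contents**

Introduction

Part I. Formal solutions

- §1. $q$-difference systems over a number field
- §2. Heights of formal solutions

Part II. Truncated curvatures

- §3. Statement of the theorems
- §4. Proof of (3.1.1) and (3.1.2)

Part III. Reduction modulo $\varpi_v$

- §5. Singular orbits
- §6. Bézivin's conjecture
- §7. The generic Galois group

References

## Introduction

Grothendieck's conjecture predicts that the reductions modulo $p$ of a linear differential equation decide whether its solutions are algebraic. In 1991 Bézivin [Be] proposed a counterpart for $q$-difference equations, which we state for systems over a number field $K$.

Let $q\in K^\times$ not be a root of unity. The system
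$$Y(qx)=A(x)Y(x),\qquad A\in GL_\mu(K(x)),$$
is *trivial* if it has a solution in $GL_\mu(K(x))$. Put $A_n(x)=A(q^{n-1}x)\cdots A(qx)A(x)$. For a finite place $v$ at which $q$ is a unit, let $\varpi_v$ be a uniformizer, $\kappa_v$ the order of $q$ modulo $\varpi_v$, and $\pi_v=q^{\kappa_v}-1$. The matrix $A_{\kappa_v}$ is the *curvature* at $v$. Congruences are taken in the valuation ring of $v$.

**Bézivin's conjecture.** *If $A_{\kappa_v}\equiv I$ modulo $\varpi_v$ for almost all $v$, the system is trivial.*

Di Vizio proved this with $\pi_v$ in place of $\varpi_v$ [DV, 7.1.1], and deduced a description of the generic Galois group [DV, 10.2.1]. Di Vizio and Hardouin [DH] extended both results to finitely generated fields. For algebraic $q$, these theorems require the whole curvature to be trivial modulo $\pi_v$ at almost every place.

$$\ast\ \ast\ \ast$$

Our main result determines how much of the curvature is needed. Say that the system has *degree at most* $\delta\ge1$ if $A=P/a$, where $a$ is a polynomial, $P$ is a polynomial matrix and $\deg a+\deg P\le\delta$.

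**Theorem 1.** *Let the system have degree at most $\delta$, and let $C>\lfloor\sqrt\delta\rfloor$ be a real number. The system is trivial if and only if, for almost all $v$, the Laurent coefficients of $A_{\kappa_v}-I$ at $0$ of index less than $C\kappa_v$ vanish modulo $\pi_v$. For every $K$, $q$ and $\delta$, this is false when $C=\lfloor\sqrt\delta\rfloor$.*

For $C>\delta$, a count of degrees reduces this to Di Vizio's theorem. The passage from $\delta$ to $\sqrt\delta$ cannot be made one place at a time: the curvature of $A=1-x^\delta$ is $1-x^{\delta\kappa_v}$ modulo $\pi_v$ whenever $\kappa_v$ is prime to $\delta$.

We also prove a finite form of the theorem, (3.1.2). When $A(0)=I$, it involves only the places whose order $\kappa_v$ is bounded linearly in the height of $A$. In [BY], a test on finitely many curvatures appears only as a heuristic.

The second result concerns one solution instead of a basis.

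**Theorem 2.** *Suppose that $A$ is regular and invertible at $0$. Let $y=\sum y_jx^j\in K[[x]]^\mu$ be a solution which is not rational. There is $c>0$ such that, for all large $n$, at least $cn$ distinct finite places occur in the denominators of $y_0,\dots,y_n$.*

In particular, $y$ is rational if, for some $\varepsilon>0$ and almost all primes $p$, its first $\varepsilon p$ coefficients are integral above $p$. This is a $q$-analogue of the linear case of the conjecture of Lam and Litt [LL]. It also contains Di Vizio's theorem (see (4.1.2)).

The third result removes the prime powers.

**Theorem 3.** *Suppose that $A_{\kappa_v}\equiv I$ modulo $\varpi_v$ for a set of places of Dirichlet density $1$. Let $Z\subset\overline K^\times$ be the set of nonzero poles of $A$ and $A^{-1}$. The system is trivial in each of the following cases:*

*(a) $Z$ meets at most three orbits of $q^{\mathbb Z}$;*

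*(b) no quotient of two elements of $Z$ has the form $\zeta q^j$, with $\zeta\ne1$ a root of unity;*

*(c) these quotients generate a subgroup of $\overline K^\times/q^{\mathbb Z}$ with cyclic torsion;*

*(d) $A$ is triangular.*

For example, (c) holds in every rank when $q=2$ and the poles are rational. In cases (a)–(c) we obtain the corresponding description of the generic Galois group.

We do not prove Bézivin's conjecture in full. Theorem (6.1.1) describes the configurations of singularities that remain. For these we show that the conjecture follows from the $abc$ conjecture, or from a weak bound on the number of Wieferich places.

$$\ast\ \ast\ \ast$$

André's criterion [DV, 8.4.1] says that a formal solution is rational if the height of its first $n$ coefficients is $O(n)$. We show that for an irrational solution this height is at least $h(q)n^2/2\delta-O(n)$, and that the constant is exact. As in the Borel–Dwork method (*cf.* [BB]), we cancel the first poles of the solution by a polynomial. Since the lower bound is quadratic, errors of size $o(n^2)$ are harmless, and neither Siegel's lemma nor Baker's theorem is needed.

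Theorem 3 has a different proof. We use Kummer theory to find places at which a given orbit of singularities stays apart from the others.

Part I contains the height estimates and the proof of Theorem 2. Theorem 1 is proved in Part II and Theorem 3 in Part III.

# Part I. Formal solutions

## 1. $q$-difference systems over a number field

### 1.1. Notation

Absolute values are normalized so that the product formula holds and $h(u)=\sum_w\log^+|u|_w$ is the absolute Weil height. Thus $h(q)>0$. Put $\epsilon_w=[K_w:\mathbb R]/[K:\mathbb Q]$ if $w$ is archimedean, and $\epsilon_w=0$ otherwise. Then $\sum\epsilon_w=1$, and a sum of $N$ terms is at most $N^{\epsilon_w}$ times its largest term in absolute value. The norm of a matrix or polynomial is the largest norm of its coefficients.

We have $\kappa_v\to\infty$. Call a finite place $v$ *admissible* if $|q|_v=1$ and $v$ is unramified over an odd prime. In that case the $v$-adic logarithm gives
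$$|q^{j\kappa_v}-1|_v=|j\pi_v|_v,\qquad\text{while}\qquad |q^j-1|_v=1\ \text{ if }\kappa_v\nmid j. \tag{1}$$

For $A=P/a$ put $R_w=\max(|a|_w,|P|_w)$. The *height* of the system is $H=\sum_w\log R_w\ge0$. The system is *normalized* if $a(0)=1$ and $P(0)=I$. It then has a unique formal solution $Y=I+\sum_{n\ge1}Y_nx^n$. An admissible place with $R_v=1$ is called *good* for the normalized system.

A change of basis $Y=F\widetilde Y$, with $F\in GL_\mu(K(x))$, replaces $A$ by $\widetilde A=F(qx)^{-1}AF$. For almost all $v$ the Laurent expansions of $A^{\pm1}$ and $F^{\pm1}$ are $v$-integral, and
$$\widetilde A_{\kappa_v}-I\equiv F^{-1}(A_{\kappa_v}-I)F\pmod{\pi_v}. \tag{2}$$
So the order of vanishing at $0$ of $A_{\kappa_v}-I$, modulo $\pi_v$ or $\varpi_v$, changes by an amount bounded independently of $v$.

The solutions in $K((x))^\mu$ form a $K$-space of dimension at most $\mu$. A finite extension of $K$ does not affect triviality, and the places above a set of density $1$ again have density $1$.

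### 1.2. Characters and reduction

We use the following case of a theorem of Perucca [P, §3], whose method goes back to Khare and Prasad.

> Let $K'/K$ be finite, let $u_1,\dots,u_r\in K'^\times$ be multiplicatively independent, and let $N\ge1$. For a set of places $v$ of $K$ of positive density, there is a place $v'\mid v$ of $K'$ modulo which all the $u_i$ have order prime to $N$.

**Lemma 1.2.1.** *Let $S$ be a set of places of density $1$. Let $\Gamma\subset K^\times$ be a finitely generated group containing $q$, and $\psi$ a character of finite order of $\Gamma/q^{\mathbb Z}$. Then infinitely many $v\in S$ have the following property: if $\alpha,\beta\in\Gamma$ and $\alpha\equiv q^j\beta$ modulo $\varpi_v$ for some $j$, then $\psi(\alpha)=\psi(\beta)$.*

**Proof.** Let $\psi$ take its values in $\overline K^\times$. Write $\Gamma=W\times\langle\gamma_1,\dots,\gamma_r\rangle$, with $W$ finite cyclic and the $\gamma_i$ independent. On $W$ we have $\psi(\zeta)=\zeta^e$ for some $e\ge1$. Define a character $\rho$ of $\Gamma$ as the identity on $W$, with $\rho(\gamma_i)$ an $e$-th root of $\psi(\gamma_i)$. Then $\psi=\rho^e$, and $\rho$ has finite order $N$.

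Apply Perucca's theorem to $u_i=\gamma_i/\rho(\gamma_i)$. For infinitely many $v\in S$ prime to $N$, every $\gamma/\rho(\gamma)$ with $\gamma\in\Gamma$ has order prime to $N$ modulo $v'$. If $\gamma\equiv1$ modulo $\varpi_v$, it follows that $\rho(\gamma)\equiv1$, so $\rho(\gamma)=1$ and $\psi(\gamma)=1$. Take $\gamma=\alpha/(q^j\beta)$. ∎

This contains Schinzel's theorem [Sc] in the form used in [DV]: if $\beta$ is a power of $q$ modulo almost all $v\in S$, then $\beta\in q^{\mathbb Z}$.

### 1.3. Normalization at the origin

The next statement adapts [DV, 6.2] to truncated congruences.

**Proposition 1.3.1.** *Let $S$ have density $1$. Suppose that, for each $N$, we have $A_{\kappa_v}\equiv I$ modulo $(\varpi_v,x^N)$ for almost all $v\in S$. Then a change of basis over $K(x)$ makes the system normalized.*

**Proof.** By (2), the hypothesis holds in every basis. By the cyclic vector lemma [DV, 1.3.1], we may take for $A$ a companion matrix, with ones above the diagonal and last row $(b_\mu,\dots,b_1)$. For almost all $v$, the reduction of $\det A_{\kappa_v}$ has order $\kappa_v\operatorname{ord}_0b_\mu$. Hence $\operatorname{ord}_0b_\mu=0$.

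Let $\lambda=\max_i(-\operatorname{ord}_0b_i/i)$, and suppose that $\lambda>0$. Adjoin suitable roots of $x$ and $q$, and put $D=\operatorname{diag}(1,x^{-\lambda},\dots,x^{-(\mu-1)\lambda})$. Then
$$D(qx)^{-1}A(x)D(x)=x^{-\lambda}(B+\text{terms of positive order}).$$
The constant matrix $B$ has the shape of a companion matrix, with nonzero entries just above the diagonal and a nonzero last row. So $B$ is not nilpotent, and neither are almost all its reductions. Therefore the reduction of $D(q^{\kappa_v}x)^{-1}A_{\kappa_v}D$ has a pole of order $\kappa_v\lambda$. The hypothesis bounds this order by $(\mu-1)\lambda$, a contradiction. Thus $A$ is regular and invertible at $0$.

In any basis with this property, $A(0)^{\kappa_v}\equiv I$ modulo $\varpi_v$ for almost all $v\in S$. As $\kappa_v$ is prime to the residue characteristic, $A(0)$ is diagonalizable. Its eigenvalues are powers of $q$ modulo these places, so they lie in $q^{\mathbb Z}$.

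Diagonalize $A(0)$, and let the first block belong to the eigenvalue $q^e$ with $e$ largest. The change of basis $\operatorname{diag}(xI,I)$ keeps $A$ regular and invertible at $0$, and replaces $q^e$ by $q^{e-1}$. After finitely many such steps there is a single eigenvalue $q^e$, so $A(0)=q^eI$. The change of basis $x^eI$ finishes the proof. ∎

## 2. Heights of formal solutions

For a power series $y=\sum y_jx^j$ with vector or matrix coefficients, put
$$h_w(y,n)=\log^+\max_{j\le n}|y_j|_w,\qquad h(y,n)=\sum_wh_w(y,n).$$

### 2.1. A lower bound

**Theorem 2.1.1.** *Let $y\in K[[x]]^\mu$ be an irrational solution of a system of degree at most $\delta$ and height $H$. Then*
$$h(y,n)\ge\frac{h(q)}{2\delta}\,n^2-c\,(1+H)\,n$$
*for all large $n$, and for all $n$ if the system is normalized. The constant $c$ depends only on $q,\mu,\delta$.*

**Proof.** For $k\ge1$ put $Q(x)=a(q^{-1}x)\cdots a(q^{-k}x)$ and $f=Qy=\sum f_jx^j$. The equation $a(x)y(qx)=P(x)y(x)$ gives
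$$a(q^{-k}x)f(qx)=P(x)f(x), \tag{3}$$
$$f(q^kx)=P(q^{k-1}x)\cdots P(x)\,y(x). \tag{4}$$

*Step 1. Some $f_j$ with $\delta k\le j<\delta k+\delta$ is nonzero, provided that $k$ is large or the system is normalized.*

Suppose not, and let $g=\sum_{j<\delta k}f_jx^j$. The polynomial $a(q^{-k}x)g(qx)-P(x)g(x)$ has degree less than $\delta k+\delta$. By (3) it is divisible by $x^{\delta k+\delta}$, so it vanishes. Hence $g/Q$ is a rational solution of the system. Then $y-g/Q$ is a nonzero solution of order at least $(\delta-e)k+\delta$, where $e=\operatorname{ord}_0a$.

We have $e<\delta$. Otherwise $a$ is a monomial of degree $\delta$ and $P$ is constant, and there is no nonzero formal solution. The nonzero formal solutions have bounded order, since they lie in a space of finite dimension. For a normalized system they all have order $0$. This is a contradiction.

*Step 2. The product formula.*

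Let $\gamma=\log(\mu(\delta+1))$ and $E_w=h_w(y,j)+k\log R_w+k\epsilon_w\gamma$. From $f=Qy$ in the first case, and from (4) in the second, we get
$$\log|f_j|_w\le\begin{cases}E_w+\frac{k(k+1)}2\deg a\cdot\log|q|_w^{-1}&\text{if }|q|_w\le1,\\[4pt] E_w+\Big(\frac{k(k+1)}2\deg P-kj\Big)\log|q|_w&\text{if }|q|_w>1.\end{cases}$$
Take $j$ as in Step 1, so that $\sum_w\log|f_j|_w\ge0$. Summing over $w$ and using $j\ge\delta k$, we find
$$h(y,\delta k+\delta)\ge\frac{\delta k(k-1)}2\,h(q)-k(H+\gamma).$$
Now choose $k=\lfloor n/\delta\rfloor-1$. The values $n<2\delta$ are covered by enlarging $c$. ∎

**Remark 2.1.2.** The constant $1/2\delta$ is attained by $\sum_jx^{\delta j}/\prod_{i=1}^j(1-q^{\delta i})$, which solves $y(qx)=(1-x^\delta)y(x)$.

### 2.2. Small divisors

For $\beta\in K^\times$ put
$$\Lambda_w(\beta,n)=\sum_{1\le j\le n,\ q^j\ne\beta}\log^+\frac{\max(1,|q|_w^j)}{|q^j-\beta|_w}.$$

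**Lemma 2.2.1.** *There is a constant $c$, independent of $w$ and $n$, such that $\Lambda_w(\beta,n)\le cn$ if $w$ is finite or $|q|_w\ne1$. At the other places, $\Lambda_w(\beta,n)=o(n^2)$.*

**Proof.** At every place, the $j$-th term is at most $jh(q)+h(q^j-\beta)\le c_0j$. At the finitely many places with $|q|_w\ne1$, the terms are bounded.

Let $v$ be finite with $|q|_v=1$. Choose the index $i$ in the sum for which $|q^i-\beta|_v$ is smallest. The other indices satisfy $|q^j-\beta|_v\ge|q^{|j-i|}-1|_v$. Hence
$$\Lambda_v(\beta,n)\le c_0n+2\sum_{j\le n}\log|q^j-1|_v^{-1}.$$
If $v$ is admissible, (1) bounds the last sum by
$$\frac n{\kappa_v}\,h(\pi_v)+\log|n!|_v^{-1}\le n\,(h(q)+\log2+1).$$
At each of the finitely many other $v$, choose $m$ with $q^m$ close enough to $1$. Then $|q^j-1|_v\ge|q^{jm}-1|_v=|j|_v|q^m-1|_v$, and the sum is again $O(n)$.

Finally, let $w$ be archimedean with $|q|_w=1$. Fix $J\ge2$ and put $2\rho=\min_{0<i<J}|q^i-1|_w$. Two distinct indices with $|q^j-\beta|_w<\rho$ differ by at least $J$. Therefore
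$$\Lambda_w(\beta,n)\le n\log^+(1/\rho)+(n/J+1)c_0n.$$
Since $J$ is arbitrary, the lemma follows. ∎

**Lemma 2.2.2.** *Suppose that $a(0)=1$ and that $P(0)$ has eigenvalues $\beta_1,\dots,\beta_\mu\in K^\times$. Choose $n_0\ge0$ such that no $q^n$ with $n>n_0$ is an eigenvalue. Then every solution $y\in K[[x]]^\mu$ satisfies*
$$h_w(y,n)\le h_w(y,n_0)+n\,(\mu\log R_w+c\,\epsilon_w)+\sum_i\Lambda_w(\beta_i,n),$$
*where $c$ depends only on $\mu$ and $\delta$.*

**Proof.** The coefficients satisfy $(q^n-P_0)y_n=\sum_{i\ge1}(P_i-a_iq^{n-i})y_{n-i}$. For $n>n_0$, Cramer's rule gives
$$|y_n|_w\le e^{c\epsilon_w}R_w^\mu\prod_i\frac{\max(1,|q|_w^n)}{|q^n-\beta_i|_w}\cdot\max_{j<n}|y_j|_w.$$
Since $R_w\ge1$, the result follows by induction. ∎

### 2.3. Proof of Theorem 2

Let $\omega(n)$ be the number of places in question. A finite extension of $K$ changes it by a bounded factor, so we may assume that (2.2.2) applies. By the two lemmas, each finite place contributes at most $c_1n$ to $h(y,n)$, with $c_1$ independent of the place. The archimedean places contribute $o(n^2)$. Thus
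$$h(y,n)\le c_1n\,\omega(n)+o(n^2),$$
and (2.1.1) gives the result. ∎

The series $\sum q^{n^2}x^n$ shows that the hypothesis at $0$ cannot be dropped.

# Part II. Truncated curvatures

## 3. Statement of the theorems

### 3.1. The statements

**Theorem 3.1.1.** *Let the system have degree at most $\delta$, and let $C>\lfloor\sqrt\delta\rfloor$. Suppose that, for almost all $v$, the coefficients of $A_{\kappa_v}-I$ of index less than $C\kappa_v$ vanish modulo $\pi_v$. Then the system is trivial.*

The converse follows from (2).

For a normalized system and a good place $v$, write $A_{\kappa_v}=I+\sum_{j\ge1}\Psi_jx^j$. Given $s\ge1$, say that $v$ is an *$s$-witness* if one of the $s$ matrices
$$\Psi_{\kappa_v},\ \Psi_{2\kappa_v},\ \dots,\ \Psi_{s\kappa_v}$$
is nonzero modulo $\pi_v$. Let $N_s(n)$ be the number of $s$-witnesses with $\kappa_v\le n$.

**Theorem 3.1.2.** *Let $s=\lfloor\sqrt\delta\rfloor$. There is $c>0$, depending only on $K,q,\mu,\delta$, with the following property. If a normalized system of degree at most $\delta$ and height $H$ is not trivial, then $N_s(n)\ge n/c$ for every $n\ge c(1+H)$.*

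### 3.2. Optimality

Let $s=\lfloor\sqrt\delta\rfloor$ and
$$A(x)=(1-x^s)(1-qx^s)\cdots(1-q^{s-1}x^s).$$
This equation of rank one has degree $s^2\le\delta$. It is not trivial, since $y(qx)/y(x)$ is finite at infinity for every nonzero rational $y$.

Modulo $\pi_v$, the elements $1,q,\dots,q^{\kappa_v-1}$ are roots of $T^{\kappa_v}-1$, and their differences are units. Hence $\prod_{0\le i<\kappa_v}(1-q^it)\equiv1-t^{\kappa_v}$, and
$$A_{\kappa_v}=\prod_{0\le i<s\kappa_v}(1-q^ix^s)\equiv(1-x^{s\kappa_v})^s\pmod{\pi_v}.$$
So (3.1.1) is false for $C=s$, and $s$ cannot be lowered in (3.1.2). Together with (3.1.1), this proves Theorem 1.

### 3.3. Idea of the proof

Suppose that $v$ is not an $s$-witness. Then, apart from a factorial, the formal solution acquires a factor $\pi_v$ in its denominator at most once every $(s+1)\kappa_v$ terms. Summed over $v$, these factors have height at most about $h(q)n^2/2(s+1)^2$. This is incompatible with (2.1.1) when $(s+1)^2>\delta$.

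## 4. Proof of (3.1.1) and (3.1.2)

### 4.1. The estimate at a good place

**Lemma 4.1.1.** *Let $v$ be good for a normalized system, and suppose that $|\Psi_j|_v\le|\pi_v|_v$ for $1\le j<N$.*

*1) If $\kappa_v\nmid N$, then $|\Psi_N|_v\le|\pi_v|_v$.*

*2) If $\theta\ge1$ and $|\Psi_j|_v\le\theta|\pi_v|_v$ for all $j\ge1$, then*
$$h_v(Y,n)\le\log|n!|_v^{-1}+\lfloor n/N\rfloor\log\theta.$$

**Proof.** Write $\kappa=\kappa_v$.

1) We have $A_\kappa(qx)A(x)=A(q^\kappa x)A_\kappa(x)\equiv A(x)A_\kappa(x)$ modulo $\pi_v$. Subtract $A(x)$ from both sides and compare the coefficients of $x^N$. This gives $(q^N-1)\Psi_N\equiv0$, and $q^N-1$ is a unit.

2) From $Y(q^\kappa x)=A_\kappa Y$ we get $(q^{\kappa n}-1)Y_n=\sum_{j=1}^n\Psi_jY_{n-j}$. By (1),
$$|n!\,Y_n|_v\le\max_{1\le j\le n}|\Psi_j/\pi_v|_v\,|(n-j)!\,Y_{n-j}|_v.$$
By induction, $|n!\,Y_n|_v\le\theta^{\lfloor n/N\rfloor}$. ∎

**Remark 4.1.2.** Under the hypothesis of [DV, 7.1.1], the system can be normalized by (1.3.1), and we may take $\theta=1$ at almost all places. Only $O(n/\log n)$ places then occur in the denominators of $Y_0,\dots,Y_n$. Thus Theorem 2 implies Di Vizio's theorem.

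### 4.2. Summation over all places

**Proposition 4.2.1.** *For a normalized system of degree at most $\delta$ and height $H$, and for any $s\ge1$,*
$$h(Y,n)\le\frac{h(q)}{2(s+1)^2}\,n^2+c\,n\,\big(1+H+N_s(n)\big)+o(n^2).$$
*The constant $c$ and the term $o(n^2)$ depend only on $K,q,\mu,\delta$.*

**Proof.** A finite place with $R_v>1$ has $\log R_v\ge(\log2)/[K:\mathbb Q]$. So there are $O(1+H)$ places which are not good. To these places, and to the $s$-witnesses with $\kappa_v\le n$, apply (2.2.1) and (2.2.2) with $n_0=0$ and all $\beta_i=1$. Together they contribute $O(n(1+H+N_s(n)))+o(n^2)$.

At the remaining places we apply (4.1.1) with $\theta=|\pi_v|_v^{-1}$. By part 1), we may take $N=\kappa_v$ if $\kappa_v>n$, and $N=(s+1)\kappa_v$ otherwise. Put $m=\lfloor n/(s+1)\rfloor$. In both cases $\lfloor n/N\rfloor=\lfloor m/\kappa_v\rfloor$, which is the number of multiples of $\kappa_v$ up to $m$. Each such multiple $j$ has $|q^j-1|_v\le|\pi_v|_v$. These places therefore contribute at most
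$$\log n!+\sum_{j\le m}h(q^j-1)\le\log n!+\frac{m(m+1)}2\,h(q)+m\log2.\qquad∎$$

### 4.3. Conclusion

Let $s=\lfloor\sqrt\delta\rfloor$, so that $(s+1)^2>\delta$.

**Proof of (3.1.2).** Some column of $Y$ is irrational. Comparing (2.1.1) with (4.2.1), we find $\eta>0$ and $n_1$, depending only on $K,q,\mu,\delta$, such that $1+H+N_s(n)\ge\eta n$ for $n\ge n_1$. Take $c=\max(n_1,2/\eta)$. ∎

**Proof of (3.1.1).** By (1.3.1), a change of basis $F$ gives a normalized system, with solution $\widetilde Y$. Since $C>s$ and $\kappa_v\to\infty$, formula (2) shows that this system has finitely many $s$-witnesses. Whatever its degree, (4.2.1) gives
$$h(\widetilde Y,n)\le\frac{h(q)}{2(s+1)^2}\,n^2+o(n^2).$$

Choose $e$ such that $x^eF$ is regular at $0$. Multiplication by this rational matrix increases $h(\,\cdot\,,n)$ by at most $O(n)$, so $x^eF\widetilde Y$ satisfies the same bound. But $x^eF\widetilde Y$ solves the system with matrix $q^eA$, which has degree at most $\delta$. By (2.1.1), all its columns are rational. ∎

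# Part III. Reduction modulo $\varpi_v$

## 5. Singular orbits

### 5.1. Apparent orbits

The notions in this subsection are familiar from the theory of recurrences (*cf.* [H]). An *orbit* is an element of $\mathbb E=\overline K^\times/q^{\mathbb Z}$. A matrix is a *unit at* $\beta$ if it is regular and invertible at $\beta$.

Given an orbit $o$, choose $\alpha\in o$ and $k\ge1$ such that $A$ is a unit at every point of $o$ other than $\alpha,q\alpha,\dots,q^{k-1}\alpha$.

**Definition 5.1.1.** *The orbit $o$ is apparent if $A_k$ is a unit at $\alpha$, and singular otherwise. The finite set of singular orbits is denoted by $\Sigma(A)$.*

Lengthening the segment multiplies $A_k$ by units, so the choices do not matter. Taking a long segment shows that $\Sigma(A)$ is independent of the basis. The definition also shows that duals, tensor products, direct sums and diagonal blocks of block triangular systems have no new singular orbits.

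**Lemma 5.1.2.** *After a finite extension of $K$ and a change of basis, $A$ is a unit at every point of every apparent orbit.*

**Proof.** Let $o$ be apparent, with $\alpha\in K$ and $k$ as above. Put $G_j(x)=A_j(q^{-j}x)$. Then $G_{j+1}(qx)=A(x)G_j(x)$. Moreover $G_0=I$, and $G_k$ is a unit at $q^k\alpha$.

Consider the vectors $u\in K(x)^\mu$ such that $G_j^{-1}u$ is regular at $q^j\alpha$ for $0<j<k$, and $u$ is regular at every other finite point. They form a free $K[x]$-module of rank $\mu$, whose localizations are the prescribed ones. Let $F$ be the matrix of a basis. Then $U_j=G_j^{-1}F$ is a unit at $q^j\alpha$ for $0\le j\le k$, and $F$ is a unit at all finite points other than $q\alpha,\dots,q^{k-1}\alpha$.

For $0\le j<k$, the matrix $F(qx)^{-1}AF=U_{j+1}(qx)^{-1}U_j(x)$ is a unit at $q^j\alpha$. At the other points of $\overline K^\times$, it is a unit wherever $A$ is. So the finitely many orbits concerned can be treated in turn. ∎

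### 5.2. Resonant sets

**Definition 5.2.1.** *Let $\Sigma\subset\mathbb E$ be finite. A point $o\in\Sigma$ is isolated if the group generated by $\Sigma$ has a character $\psi$ of finite order with $\psi(o')\ne\psi(o)$ for every other $o'\in\Sigma$. The set $\Sigma$ is resonant if it is nonempty and has no isolated point.*

**Lemma 5.2.2.** *Let $\Sigma$ be resonant, let $o\in\Sigma$, and put $B=\{o'/o:o'\in\Sigma,\ o'\ne o\}$.*

*1) The set $B$ contains the class of a root of unity different from $1$.*

*2) For some prime $\ell$, each of the $\ell+1$ subgroups of order $\ell$ of $\mathbb E$ lies in the cyclic group generated by an element of $B$. In particular $\#\Sigma\ge4$, and the group generated by $B$ has noncyclic torsion.*

**Proof.** The torsion subgroup $\mathbb E_{\rm tors}$ is isomorphic to $(\mathbb Q/\mathbb Z)^2$. We claim that the kernel of every homomorphism $\chi:\mathbb E_{\rm tors}\to\mathbb Q/\mathbb Z$ meets $B$.

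Suppose not. Write the group generated by $\Sigma$ as $W\times\mathbb Z^r$, with $W$ finite. Choose a linear form $u:\mathbb Z^r\to\mathbb Z$ which is nonzero on the projections of the elements of $B$ of infinite order. For a large prime $p$, the character $(t,z)\mapsto\chi(t)+u(z)/p$ vanishes on no element of $B$. So $o$ is isolated, a contradiction.

For 1), let $\chi$ send the class of $\beta$ to $e/n$, where $\beta^n=q^e$. Its kernel consists of the classes of roots of unity.

If 2) fails, choose for each $\ell$ a subgroup $L_\ell$ of order $\ell$ which lies in no $\langle b\rangle$ with $b\in B$. There is a $\chi$ whose kernel has $\ell$-torsion $L_\ell$ for every $\ell$. This kernel does not meet $B$, contrary to the claim. The last assertions follow because a cyclic group has at most one subgroup of order $\ell$. ∎

## 6. Bézivin's conjecture

### 6.1. Statement of the theorem

Over $\overline K(x)$, every system can be put in block triangular form with irreducible diagonal blocks. We call these blocks its *constituents*.

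**Theorem 6.1.1.** *Suppose that $A_{\kappa_v}\equiv I$ modulo $\varpi_v$ for all $v$ in a set $S$ of density $1$. If the system is not trivial, it has a constituent of rank at least $2$ whose set of singular orbits is resonant.*

Theorem 3 follows from this and (5.2.2).

### 6.2. Proof of (6.1.1)

We enlarge $K$ and discard finitely many places whenever necessary.

*Step 1. The set $\Sigma(A)$ has no isolated point.*

By (5.1.2), we may assume that all nonzero poles of $A^{\pm1}$ lie in $K$ and on singular orbits. Suppose that $o\in\Sigma(A)$ is isolated by $\psi$. Choose $\alpha$ and $k$ as in (5.1.1).

By (1.2.1), there are infinitely many $v\in S$ at which no pole of $A^{\pm1}$ outside $o$ is congruent to a point of $o$. Take such a place, with $\kappa_v>k$. For $k\le j<\kappa_v$, the point $q^j\alpha$ is not congruent to any of $\alpha,\dots,q^{k-1}\alpha$ either. Hence the reduction of $A(q^jx)$ is a unit at $\alpha$. Since
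$$A(q^{\kappa_v-1}x)\cdots A(q^kx)\,A_k(x)\equiv I,$$
the reduction of $A_k$ is a unit at $\alpha$.

The order of a fixed rational function at $\alpha$ is preserved by almost all reductions. So $A_k$ is a unit at $\alpha$, and $o$ is apparent. This is a contradiction.

*Step 2. If $\Sigma(A)$ is empty, the system is trivial.*

By (5.1.2), we may assume that $A\in GL_\mu(K[x,1/x])$. Apply (1.3.1) at $0$, and at $\infty$ with $1/x$ and $1/q$. We obtain solutions $Y_0\in GL_\mu(K((x)))$ and $Y_\infty\in GL_\mu(K((1/x)))$.

Choose a place $w$ with $|q|_w\ne1$. By (2.2.1) and (2.2.2), these solutions converge at $w$ in punctured neighbourhoods of $0$ and $\infty$, and so do their inverses. The functional equation then shows that all four matrices converge for $0<|x|_w<\infty$. The Laurent series $Y_\infty^{-1}Y_0$ is invariant under $x\mapsto qx$, hence constant. Therefore $Y_0$ has finitely many terms.

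*Step 3. Let $b\in K(x)$ satisfy $\sum_{0\le i<\kappa_v}b(q^ix)\equiv0$ modulo $\varpi_v$ for almost all $v\in S$. Then $b=g(qx)-g(x)$ with $g$ rational.*

We use the $q$-discrete residues of [CS]. After subtracting a function of the form $g(qx)-g(x)$, we may write
$$b=c_0+\sum_{\beta\in R}\sum_{j=1}^mc_{\beta,j}(1-x/\beta)^{-j},$$
where the elements of the finite set $R\subset K^\times$ lie in distinct orbits. Let $\alpha\in R$. The coefficient of $(1-x/\alpha)^{-m}$ in the reduction of $\sum_ib(q^ix)$ is the sum of the $c_{\beta,m}$ over those $\beta$ congruent to a point of $\alpha q^{\mathbb Z}$. Each of these sums therefore vanishes modulo $\varpi_v$.

Let $\Gamma$ be generated by $R$ and $q$, and let $\psi$ be a character of finite order of $\Gamma/q^{\mathbb Z}$. By (1.2.1), the sum of the $c_{\beta,m}$ over any fibre of $\psi$ vanishes modulo infinitely many places, so it is zero. Thus $\sum_\beta c_{\beta,m}\psi(\beta)=0$ for every such $\psi$.

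The set $R$ injects into a finite quotient of $\Gamma/q^{\mathbb Z}$. Fourier inversion on this quotient gives $c_{\beta,m}=0$. Repeating the argument gives $b=c_0$. Finally, $\kappa_vc_0\equiv0$ at infinitely many places, so $c_0=0$.

*Step 4. Conclusion.*

Each constituent satisfies the hypothesis of the theorem. If a constituent $f$ has rank one, apply Step 3 to $b=xf'/f$. It follows that the residues of $b\,dx/x=df/f$ sum to zero on every orbit. So $\Sigma(f)$ is empty, and $f$ is trivial by Step 2. By Steps 1 and 2, any constituent whose set of singular orbits is not resonant is also trivial.

It remains to show that a system with trivial constituents is trivial. By induction on the rank, we may assume that $A=\begin{pmatrix}I&B\\0&1\end{pmatrix}$. The upper right block of $A_{\kappa_v}$ is $\sum_{i<\kappa_v}B(q^ix)$. By Step 3, $B=G(qx)-G(x)$ with $G$ rational. Then $\begin{pmatrix}I&G\\0&1\end{pmatrix}$ is a solution. ∎

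We claim no novelty in rank one, on which [DV] mentions notes of van der Put.

### 6.3. The resonant case

The simplest resonant set consists of the orbits of $\pm1$ and $\pm\sqrt q$. At almost every place, one of $-1,\sqrt q,-\sqrt q$ becomes a power of $q$. So no choice of places separates one of these orbits from the other three. For such systems we have only a conditional result.

Call $v$ a *Wieferich place* if $|\pi_v|_v<|\varpi_v|_v$. The $abc$ conjecture for $K$ states that, for every $\varepsilon>0$ and all $u\in K\smallsetminus\{0,1\}$,
$$(1-\varepsilon)h(u)\le\sum_v\log|\varpi_v|_v^{-1}+O_\varepsilon(1),$$
where $v$ runs over the finite places at which $u$ or $1-u$ is not a unit.

**Proposition 6.3.1.** *Bézivin's conjecture holds for all systems over $K(x)$ under either of the following assumptions:*

*1) $\liminf W(n)/n=0$, where $W(n)$ counts the Wieferich places with $\kappa_v\le n$;*

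*2) the $abc$ conjecture for $K$.*

**Proof.** By (1.3.1), we may assume that the system is normalized. Almost all its witnesses are Wieferich places, so 1) follows from (3.1.2).

For 2), apply (4.1.1) at almost all $v$, with $N=\kappa_v$ and $\theta=|\varpi_v/\pi_v|_v$. Apply (2.2.1) and (2.2.2) at the remaining places. This gives
$$h(Y,n)\le\sum_{j\le n}\ \sum_{v:\ \kappa_v\mid j}\log\Big|\frac{\varpi_v}{q^j-1}\Big|_v+o(n^2).$$
Following Silverman [Si], apply the $abc$ conjecture to $u=q^j$. The inner sum is then at most $\varepsilon jh(q)+O_\varepsilon(1)$. Hence $h(Y,n)=o(n^2)$, and $Y$ is rational by (2.1.1). ∎

The recent theorem that there are infinitely many non-Wieferich primes [Ba] does not give assumption 1).

## 7. The generic Galois group

### 7.1. Description by curvatures modulo $\varpi_v$

Let $M=K(x)^\mu$, with the semilinear operator $\Phi(y)=A(x)^{-1}y(qx)$. Modulo $\varpi_v$, the operator $\Phi^{\kappa_v}$ is linear, with matrix $A_{\kappa_v}^{-1}$. A *construction* is a finite sum of modules $M^{\otimes i}\otimes(M^*)^{\otimes j}$.

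The generic Galois group $Gal(M)\subset GL(M)$ is the stabilizer of all $\Phi$-stable subspaces of all constructions. It acts on their subquotients, and acts trivially on the trivial ones [DV, 9.3].

**Theorem 7.1.1.** *Suppose that $\Sigma(A)$ has no resonant subset, as in cases (a)–(c) of Theorem 3. Let $S$ have density $1$. Then $Gal(M)$ is the smallest algebraic subgroup of $GL(M)$ whose reduction modulo $\varpi_v$ contains $\Phi^{\kappa_v}$ for almost all $v\in S$.*

**Proof.** The group $Gal(M)$ has this property by [DV, 10.2.2]. For minimality we follow [DV, 10.3].

Let $G$ be another such group. By Chevalley's theorem, it is the stabilizer of a line $L=K(x)m$ in a construction. Let $N$ be the submodule generated by $m$, with basis $m,\Phi m,\dots,\Phi^{\nu-1}m$. For almost all $v\in S$, the reduction of $\Phi^{\kappa_v}$ preserves $L$ and commutes with $\Phi$. It is therefore diagonal in this basis.

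Let $e\in\operatorname{End}(N)$ be the projection onto $L$ along the other basis vectors. Modulo $\varpi_v$, the operator $\Phi^{\kappa_v}$ fixes $e$, and hence every $\Phi^ie$. So the submodule $E$ generated by $e$ satisfies the hypothesis of (6.1.1). The singular orbits of its constituents lie in $\Sigma(A)$, so $E$ is trivial.

Thus $Gal(M)$ commutes with $e$, and so it stabilizes $L$. This proves that $Gal(M)\subset G$. ∎
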